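\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,mathtools,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diff}{{\rm d}}

\title[Many lead times and L\'evy demand]{An Inventory System with Many Lead Times and L\'evy Demand: When Base-Stock Policies Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We study a single-item inventory system in which each order is placed with a lead time chosen from a menu, at a price depending on that lead time, and cannot be changed afterwards. Demand is a L\'evy process or a random walk. Base-stock policies are known to be optimal for one supply mode and for two modes with consecutive lead times, and to fail in general beyond that. We determine when they are optimal. For any finite menu, one pass of scalar root-finding gives a curve of order-up-to levels indexed by the lead time. Under non-degeneracy conditions, and starting from an empty pipeline, a base-stock policy is optimal if and only if this curve is concave. The condition holds on a nonempty open set of prices for every number of consecutive modes. Its sufficiency extends to a continuum of lead times, general convex costs and two-sided jumps. For Brownian demand and power-law prices, we obtain the optimal policy in closed form: it is a square-root safety stock rule whose safety factor is the largest zero of a Hermite function.

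\noindent AMS 2020 Subject Classifications: 90B05, 93E20, 60G51.

\section{Introduction}

A firm that buys from a distant supplier can usually choose how quickly each shipment travels. Air, rail and ocean freight form a menu in which a shorter lead time carries a higher price. Slow modes serve the predictable part of demand, fast modes correct for surprises, and a shipment can rarely be accelerated once it has left. The natural way to run such a system is a \emph{base-stock policy}. Each mode has a target, and it is used just enough to keep the stock due within its lead time at that target.

P\'erez, Yamazaki and Zhang \cite{PYZ} recently showed that one barrier per mode is optimal in a model with two supply modes and spectrally positive L\'evy demand. Their modes differ in price and availability, but both deliver at once. When the modes differ in lead time, the known results are mostly negative. Fukuda \cite{Fukuda} proved that a base-stock policy is optimal for two modes whose lead times differ by one review period. Whittemore and Saunders \cite{WS} showed that, for a larger difference, the optimal orders depend on the whole pipeline. Feng et al.\ \cite{FGSYZ,FSYZ} treated three or more consecutive lead times. They found that the two fastest modes have optimal base-stock levels, and gave counterexamples for the others. To our knowledge, it has not been determined which systems beyond Fukuda's admit an optimal base-stock policy.

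\subsection{Our model.}
An order with lead time $\ell$ costs $C(\ell)$ per unit, and the available lead times may be finitely many or a continuum. Review is periodic or continuous. Demand has stationary independent increments of either sign, shortages are backlogged, the holding and backlog cost $f$ is convex, and there are no fixed costs. The aim is to minimize the expected discounted cost. The state is the entire pipeline of outstanding orders, so its dimension grows with the longest lead time and is infinite under continuous review.

\subsection{Contributions and method.}
A base-stock policy is described by a curve $b$, where $b(\ell)$ is the target for lead time $\ell$. With $D$ denoting cumulative demand and $q$ the discount rate, we attach to $b$ the prices
\[
C_b(\ell)=-\int_\ell^\infty e^{-qs}\,\E\Big[f'\Big(\sup_{0\le r\le s}\{b(r)-D(r)\}\Big)\Big]\diff s .
\]
Our results are as follows.
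\begin{enumerate}
\item Suppose that $b$ is \emph{concave} and that $C\ge C_b$, with equality for the modes that $b$ uses. Then its base-stock policy is optimal among all policies (Theorem \ref{thm:suff}). This holds for every menu.
\item For a finite menu, exactly one curve $b^*$ satisfies these price conditions, and it is computed one level at a time (Theorem \ref{thm:exist}).
\item For a finite menu, a base-stock policy is optimal \emph{if and only if} $b^*$ is concave (Theorem \ref{thm:main}). Fukuda's case is the one in which concavity is automatic. For three or more consecutive modes, success and failure each occur on an open set of prices (Corollary \ref{cor:cases}).
\item For Brownian demand with drift $\mu$ and volatility $\sigma$, no shortages and power-law prices, the curve $\mu\ell+z\sigma\sqrt{\ell}$, stopped at a longest useful lead time, is exactly optimal (Theorem \ref{thm:sqrt}).
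\end{enumerate}
Items (2) and (3) use the non-degeneracy conditions in Assumption \ref{asm:nondeg}.

The method is to let each future date plan its own purchases, as if the other dates did not exist. This gives a lower bound on the cost. A unit that arrives by one date has also arrived by every later date. The plans can therefore be carried out together only if, at each instant, every date buys at least as much as the dates before it. Concavity of $b$ guarantees this on every sample path. Without concavity, a large demand leaves too much stock in one part of the pipeline, and an exchange of orders between two modes lowers the cost.

We do not identify the optimal policy when $b^*$ is not concave, and we prove the converse only for finite menus. The system starts from an empty pipeline, or from one that is compatible with the curve (Remark \ref{rem:pipe}).

\subsection{Literature review.}
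Models with several suppliers are surveyed in \cite{SMY}. Beyond Fukuda's case, most work concerns heuristics and their guarantees. Examples are the dual-index policy \cite{VSW}, the asymptotic optimality of tailored base-surge policies \cite{XG}, and the recent $e/(e-1)$ guarantee of Hu \cite{Hu}. Exact solutions are known for different formulations, such as a robust criterion \cite{SVM} or a supply system made of queues \cite{SXZZ}.

The closest positive results allow orders to be expedited while in transit. Lawson and Porteus \cite{LP} showed that the decomposition of Clark and Scarf \cite{CS} then applies, and Berling and Mart\'inez-de-Alb\'eniz \cite{BM} studied a continuous version. Our lower bound is a relaxation of this kind, and our price conditions are analogues of the newsvendor equations for serial systems \cite{vH}. What is new here is that concavity makes expediting unnecessary, and that no base-stock policy is optimal when concavity fails.

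On the technical side, verification through a subgradient inequality and a running supremum follows Bank and Riedel \cite{BR} and Bank and El Karoui \cite{BEK}. For a single instantaneous mode, our condition is the barrier equation of Noba and Yamazaki \cite{NY}. The inequality behind Lemma \ref{lem:impl} is an instance of Topkis's principle that maximization preserves supermodularity \cite{Topkis}. The link between square-root boundaries and zeros of parabolic cylinder functions goes back to Breiman \cite{Breiman}.

\subsection{Outline.}
Section 2 states the problem, and Section 3 constructs base-stock policies and computes their costs. Section 4 selects the curve, and Section 5 shows that it exists and is unique. Section 6 proves optimality and its converse. Section 7 gives two explicit solutions. The more technical proofs are in the appendix.

\section{Problem setting}

Let $\T=[0,\infty)$ (continuous review) or $\T=\{0,1,2,\dots\}$ (periodic review). All times and lead times lie in $\T$. The symbol $\int_a^{a'}\cdots\diff s$ denotes integration over $[a,a')\cap\T$ with respect to Lebesgue or counting measure, respectively.

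The cumulative demand $D=(D(t);t\in\T)$ is a L\'evy process or a random walk with $D(0)=0$. It is adapted to a filtration $(\mathcal F(t))$ satisfying the usual conditions, and its increments after $t$ are independent of $\mathcal F(t)$. The unit price, paid on ordering, is a Borel function $C:\T\to(0,\infty]$. The \emph{menu} is $\M\coloneqq\{\ell: C(\ell)<\infty\}$.

A \emph{policy} $\pi$ is a random measure $R$ on $\{(t,u)\in\T^2:t\le u\}$, where $R(\diff t,\diff u)$ is the amount ordered at $t$ for delivery at $u$. We require that
\[
Q(t,u)\coloneqq R([0,t]\times[0,u])
\]
be finite and $\mathcal F(t)$-measurable, and we write $Q(\diff t,u)\coloneqq R(\diff t\times[0,u])$. For an initial level $x\in\R$, the \emph{position} for lead time $\ell$ and the net inventory are
\[
I(t,\ell)\coloneqq x-D(t)+Q(t,t+\ell),\qquad Y(t)\coloneqq I(t,0).
\]
Given $q>0$, the cost of $\pi$ is
\begin{equation}\label{eq:cost}
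J^\pi(x)\coloneqq\E\Big[\int_0^\infty e^{-qt}f(Y(t))\,\diff t+\int e^{-qt}C(u-t)\,R(\diff t,\diff u)\Big].
\end{equation}
Under periodic review, $f(y)$ is the expected cost of a period that starts with $y$ units. The next assumption is in force throughout.

\begin{assumption}\label{asm:basic}
The function $f:\R\to[0,\infty)$ is convex. For some $m\ge1$, we have $\E|D(1)|^m<\infty$, and the right derivative of $f$ satisfies $|f'(y)|\le K(1+|y|^{m-1})$.
\end{assumption}

Here and below, $K$ is a constant that may change from line to line, and $f'(-\infty)$ is the limit of $f'$. Assumption \ref{asm:basic} implies $\E\sup_{s\le t}|D(s)|^m\le K(1+t)^m$.

A policy is \emph{admissible} if $\E\int e^{-qu}R(\diff t,\diff u)<\infty$, or equivalently $\E\int_0^\infty e^{-qv}Q(v,v)\,\diff v<\infty$. Every policy of finite cost is admissible if $f(\infty)=\infty$ or $\inf C>0$. We minimize \eqref{eq:cost} over admissible policies. The minimal cost is finite, because never ordering has finite cost.

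The following conditions are needed only for Section \ref{sec:exist} and for the converse.

\begin{assumption}\label{asm:nondeg}\leavevmode
\begin{enumerate}
\item The menu is finite: $\M=\{\ell_0<\dots<\ell_n\}$.
\item The function $f$ is continuously differentiable and strictly convex.
\item $\p(D(1)>y)>0$ and $\p(\sup_{s\le1}D(s)<\varepsilon)>0$ for all $y,\varepsilon>0$.
\end{enumerate}
\end{assumption}

Condition (3) holds, for example, if $D$ has a Gaussian component or is a nonzero driftless subordinator. By independence of increments, its second part extends to every finite horizon. Condition (2) is relaxed in Remark \ref{rem:strict}.

\section{Base-stock policies}

A \emph{curve} is a nondecreasing, right-continuous function $b:\T\to[-\infty,\infty)$ with $b(\ell)\le K(1+\ell)$. We set $b=-\infty$ at negative arguments. The modes that $b$ uses are
\[
\Lambda_b\coloneqq\{\ell\in\T: b(\ell)>b(\ell')\text{ for all }\ell'<\ell\}.
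\]
We call $b$ \emph{concave} if it is concave on the set where it is finite. Under periodic review, this means that the increments of $b$ are nonincreasing on that set. A concave curve is strictly increasing on that set up to some $L\le\infty$ and constant afterwards, so that $\Lambda_b=\{\ell\le L:b(\ell)>-\infty\}$.

\begin{definition}\label{def:bs}
A policy is a \emph{base-stock policy with curve $b$} if, almost surely, $I(t,\ell)\ge b(\ell)$ for all $t$ and $\ell$, and $R$ is carried by
\[
\{(t,u):u-t\in\Lambda_b,\ I(t,u-t)=b(u-t)\}.
\]
\end{definition}

Under periodic review, this is the usual rule: for $k=0,1,\dots$ in turn, order with mode $k$ the least amount that brings $I(t,k)$ up to $b(k)$. With two modes, it is the dual-index policy. When the menu is finite, we consider only curves with $\Lambda_b\subset\M$. These are step functions with levels $b_k\coloneqq b(\ell_k)$.

For any curve $b$, define
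\begin{equation}\label{eq:Qb}
Q^b(t,u)\coloneqq\sup_{0\le s\le t}\big(D(s)+b(u-s)-x\big)^+,\qquad Y^b(v)\coloneqq x-D(v)+Q^b(v,v).
\end{equation}
The process $Q^b(\cdot,u)$ is the least that must be bought for the date $u$, considered alone, to keep its position above the curve. For a general curve, $Q^b$ does not come from a policy, because it may require negative orders.

\begin{lemma}\label{lem:impl}
If $b$ is concave, then $Q^b$ is the distribution function of a measure $R^b$, which defines an admissible base-stock policy $\pi^b$ with curve $b$. Moreover, for each $u$, the measure $Q^b(\diff t,u)$ is carried by
\begin{equation}\label{eq:contact}
\{t: Q^b(t,u)=D(t)+b(u-t)-x\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $Q^b$ is nondecreasing in each variable. The main point is that it gives nonnegative mass to rectangles. Fix $t<t'$ and $u<u'$, and put
\[
S(w)\coloneqq\sup_{t<s\le t'}\{D(s)+b(w-s)-x\},\quad\text{so that}\quad Q^b(t',w)-Q^b(t,w)=\big(S(w)-Q^b(t,w)\big)^+ .
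\]
We must show that the last quantity is at least as large at $w=u'$ as at $w=u$. This is clear if $S(u)=-\infty$. Otherwise $b(u-t)$ is finite, and $\eta\coloneqq b(u'-t)-b(u-t)\ge0$. By concavity,
\[
b(u'-s)\ge b(u-s)+\eta\quad(s>t),\qquad b(u'-s)\le b(u-s)+\eta\quad(s\le t).
\]
Hence $S(u')\ge S(u)+\eta$ and $Q^b(t,u')\le Q^b(t,u)+\eta$, as required. The remaining assertions are proved in Appendix \ref{app:impl}.
\end{proof}

\subsection{Expected costs.}
For a curve $b$ and $t\le v$, let
\[
M(t,v)\coloneqq\sup_{t\le s\le v}\{b(v-s)-D(v)+D(s)\},\qquad M^b(\ell)\coloneqq\sup_{0\le s\le\ell}\{b(s)-D(s)\}.
\]
By \eqref{eq:Qb},
\begin{equation}\label{eq:YM}
Y^b(v)=\max\{x-D(v),M(0,v)\}\ge M(t,v).
\end{equation}
Define
\[
\kappa_b(\ell)\coloneqq-\E f'(M^b(\ell)),\qquad C_b(\ell)\coloneqq\int_\ell^\infty e^{-qs}\kappa_b(s)\,\diff s .
\]
The function $\kappa_b$ is nonincreasing, and $\E[f'(M^b(\ell))^+]$ grows at most polynomially in $\ell$. Thus $C_b$ takes values in $(-\infty,\infty]$. Both $\kappa_b$ and $C_b$ are finite wherever $b$ is, since $M^b(\ell)\ge b(\ell)-D(\ell)$.

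The following identity is proved in Appendix \ref{app:proj}.

\begin{lemma}\label{lem:proj}
For every curve $b$, every policy and every Borel function $\varphi:[-\infty,\infty)\to[0,\infty]$,
\[
\E\int_0^\infty e^{-qv}\int_{[0,v]}\varphi(M(t,v))\,Q(\diff t,v)\,\diff v
=\E\int e^{-qt}\Big(\int_{u-t}^\infty e^{-qs}\,\E\varphi(M^b(s))\,\diff s\Big)R(\diff t,\diff u).
\]
\end{lemma}

Since $|Y^b(v)|+Q^b(v,v)\le K(1+v+\sup_{s\le v}|D(s)|)$, the expectation
\[
\underline J_b(x)\coloneqq\E\int_0^\infty e^{-qv}\big[f(Y^b(v))-f'(Y^b(v))\,Q^b(v,v)\big]\diff v
\]
converges absolutely for every curve.

\begin{lemma}[total cost]\label{lem:cost}
If $b$ is concave and $C=C_b$ on $\Lambda_b$, then $J^{\pi^b}(x)=\underline J_b(x)$.
\end{lemma}

\begin{proof}
If $t$ belongs to the set \eqref{eq:contact} with $u=v$, then the supremum defining $Q^b(v,v)$ may be taken over $s\in[t,v]$, and so $Y^b(v)=M(t,v)$. Hence
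\[
f'(Y^b(v))\,Q^b(v,v)=\int_{[0,v]}f'(M(t,v))\,Q^b(\diff t,v),
\]
and the same holds with $|f'|$ in place of $f'$. Applying Lemma \ref{lem:proj} to the positive and negative parts of $f'$ gives
\[
-\E\int_0^\infty e^{-qv}f'(Y^b(v))\,Q^b(v,v)\,\diff v=\E\int e^{-qt}C_b(u-t)\,R^b(\diff t,\diff u).
\]
The right-hand side is the ordering cost, because $R^b$ uses only lead times in $\Lambda_b$.
\end{proof}

\section{Selection of the curve}

The number $C_b(\ell)$ is the saving from one more unit with lead time $\ell$, at a moment when that mode is in use. This suggests the condition
\begin{equation}\label{eq:C}
\mathfrak C:\qquad C\ge C_b\ \text{ on }\T,\qquad C=C_b\ \text{ on }\Lambda_b .
\end{equation}
It plays the role of the two equations that determine the barriers in \cite{PYZ}.

For example, let $f(y)=hy^++py^-$, and let review be continuous. On an interval in $\Lambda_b$ where $C$ is continuously differentiable, the equality in \eqref{eq:C} reads
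\[
\p\Big(\inf_{s\le\ell}\{D(s)-b(s)\}>0\Big)=\frac{h-e^{q\ell}C'(\ell)}{h+p}\qquad\text{for almost every }\ell.
\]
Thus the prices prescribe the law of the time at which demand first falls to the curve. Finding $b$ is then an inverse first-passage problem in the sense of \cite{Anulova,EJ}.

\section{Existence of the candidate curve}\label{sec:exist}

Assumption \ref{asm:nondeg} is in force in this section. Put $\ell_{n+1}\coloneqq\infty$, $C(\infty)=C_b(\infty)\coloneqq0$ and $b^*_{-1}\coloneqq-\infty$.

Suppose that $b^*_0,\dots,b^*_{k-1}$ have been chosen. For $y\in[b^*_{k-1},\infty)$, let $b^{k,y}$ be the curve with levels $b^*_0,\dots,b^*_{k-1},y,\dots,y$, and set
\[
\Gamma_k(y)\coloneqq\max_{k<j\le n+1}\Big\{C(\ell_k)-C(\ell_j)-\int_{\ell_k}^{\ell_j}e^{-qs}\kappa_{b^{k,y}}(s)\,\diff s\Big\}.
\]
By monotone convergence, $\Gamma_k$ is nondecreasing and continuous as a map into $[-\infty,\infty)$, including at $y=-\infty$. The term with $j=n+1$ is positive for large $y$, because $C(\ell_k)>0$ and $f'(\infty)\ge0$. We may therefore define
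\begin{equation}\label{eq:rec}
b^*_k\coloneqq\min\{y\ge b^*_{k-1}:\Gamma_k(y)\ge0\},\qquad k=0,\dots,n .
\end{equation}

\begin{theorem}\label{thm:exist}
The curve $b^*$ with levels \eqref{eq:rec} is the only curve that satisfies $\mathfrak C$.
\end{theorem}

\begin{proof}
(i) \emph{Existence.} If $b^*_k=-\infty$, then $\Gamma_k(-\infty)\ge0$, which forces $f'(-\infty)$ to be finite. Hence $e_k\coloneqq C(\ell_k)-C_{b^*}(\ell_k)$ is finite for every $k$, and $e_{n+1}=0$.

Since $b^*\ge b^{k,b^*_k}$, there is $j>k$ with $e_k-e_j\ge\Gamma_k(b^*_k)\ge0$. Backward induction gives $e_k\ge0$.

Now let $\ell_k\in\Lambda_{b^*}$, that is, $b^*_k>b^*_{k-1}$. Then $\Gamma_k(b^*_k)=0$ by continuity. Let $\ell_j$ be the next point of $\Lambda_{b^*}\cup\{\infty\}$. The curves $b^*$ and $b^{k,b^*_k}$ agree on $[0,\ell_j)$, so $e_k-e_j\le\Gamma_k(b^*_k)=0$. Backward induction gives $e_k=0$. Thus $b^*$ satisfies $\mathfrak C$.

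(ii) \emph{Uniqueness.} Let $b\ne b'$ both satisfy $\mathfrak C$. Each uses only modes in $\M$, since $C_b$ is finite on $\Lambda_b$. Let $k$ be the first index at which the levels differ, say $b_k>b'_k$. Let $j>k$ be the first index with $b'_j\ge b_j$, or $j=n+1$ if there is none. Then $\ell_k\in\Lambda_b$ and $\ell_j\in\Lambda_{b'}\cup\{\infty\}$. By $\mathfrak C$,
\begin{equation}\label{eq:uniq}
C_b(\ell_k)-C_b(\ell_j)\ge C(\ell_k)-C(\ell_j)\ge C_{b'}(\ell_k)-C_{b'}(\ell_j).
\end{equation}
On the other hand, $b\ge b'$ on $[0,\ell_j)$, so $\kappa_b\le\kappa_{b'}$ there. Take $s\in[\ell_k,\ell_{k+1})$ and $0<\varepsilon<b_k-b'_k$. By time reversal and Assumption \ref{asm:nondeg}(3), the event $\{D(s)-\inf_{r\le s}D(r)<\varepsilon\}$ has positive probability. On this event,
\[
M^b(s)\ge b_k-D(s)>b'_k-\inf_{r\le s}D(r)\ge M^{b'}(s).
\]
Strict convexity gives $\kappa_b(s)<\kappa_{b'}(s)$, which contradicts \eqref{eq:uniq}.
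\end{proof}

\section{Verification of optimality}

We first obtain a lower bound that requires neither concavity nor Assumption \ref{asm:nondeg}.

\begin{lemma}\label{lem:lower}
If $b$ is a curve with $C\ge C_b$, then $J^\pi(x)\ge\underline J_b(x)$ for every admissible $\pi$.
\end{lemma}

\begin{proof}
We may assume that $J^\pi(x)<\infty$. Since $Y(v)-Y^b(v)=Q(v,v)-Q^b(v,v)$, convexity and \eqref{eq:YM} give
\begin{equation}\label{eq:subgrad}
f(Y(v))\ge f(Y^b(v))-f'(Y^b(v))\,Q^b(v,v)+\int_{[0,v]}f'(M(t,v))\,Q(\diff t,v).
\end{equation}
To integrate the last term, we control its negative part. We claim that
\[
B(\ell)\coloneqq\int_\ell^\infty e^{-qs}\,\E[f'(M^b(s))^-]\,\diff s\le C(\ell)+Ke^{-q\ell}.
\]
If $b\equiv-\infty$, then $B=C_b\le C$. Otherwise, choose $a$ with $b(a)$ finite. For $\ell\ge a$, we have $B(\ell)\le Ke^{-q\ell}$, because $\E[f'(M^b(s))^-]$ is nonincreasing and is finite at $s=a$. For $\ell<a$, we have $B(\ell)\le C_b(\ell)+K\le C(\ell)+K$. This proves the claim.

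By the claim and admissibility, both sides of the identity in Lemma \ref{lem:proj} are finite for $\varphi=(f')^-$. Subtracting this identity from the one for $\varphi=(f')^+$, we obtain from \eqref{eq:subgrad}
\[
\E\int_0^\infty e^{-qv}f(Y(v))\,\diff v\ge\underline J_b(x)-\E\int e^{-qt}C_b(u-t)\,R(\diff t,\diff u).
\]
Add the ordering cost to both sides and use $C\ge C_b$.
\end{proof}

Lemmas \ref{lem:impl}, \ref{lem:cost} and \ref{lem:lower} together prove the following theorem.

\begin{theorem}\label{thm:suff}
Let the menu be arbitrary. If a concave curve $b$ satisfies $\mathfrak C$, then $\pi^b$ is optimal among all admissible policies for every $x\in\R$, and the minimal cost is $\underline J_b(x)$.
\end{theorem}

\begin{remark}\label{rem:pipe}
Under periodic review, suppose that some orders are outstanding at time $0$. Let $x(u)$ be the initial level plus those due by $u$. Theorem \ref{thm:suff} remains true, with $x(u)$ in place of $x$ in $Q^b(t,u)$, provided that
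\[
x(k+1)-x(k)\le b(k+1)-b(k)\quad\text{whenever } b(k)>-\infty.
\]
The only change in the proofs is in Lemma \ref{lem:impl}, where $\eta$ becomes $\eta-x(u')+x(u)$. This number is still nonnegative. We make no claim about other initial pipelines.
\end{remark}

\subsection{Significance of concavity.}
We now show that nothing is lost by restricting attention to concave curves.

\begin{proposition}\label{prop:nec}
Let Assumption \ref{asm:nondeg} hold. If a base-stock policy with curve $b$ is optimal for every $x\in\R$, then $b$ is concave and satisfies $\mathfrak C$.
\end{proposition}

\begin{proof}
(i) \emph{Exchange of orders.} The curve $b\equiv-\infty$ is concave, so in (i) and (ii) we assume that $\Lambda_b\neq\emptyset$. Let $a\coloneqq\min\Lambda_b$, and fix $x<b(a)$. At time $0$, the policy orders a positive deterministic amount with each mode in $\Lambda_b$, and $I(0,\ell)=b(\ell)$ for $\ell\ge a$.

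A mode $\ell$ is used at time $s$ only if $Q(s,s+\ell)=b(\ell)+D(s)-x$. The total ordered with it by time $t$ is therefore at most $(b_n-x+\sup_{s\le t}D(s))^+$. This bound justifies the differentiations below by dominated convergence.

Let $R_a(\diff t)$ denote the orders placed with mode $a$. For $a'\in\Lambda_b$ with $a'>a$, put
\[
\Delta(t)\coloneqq C(a')-C(a)-\int_a^{a'}e^{-qs}f'(Y(t+s))\,\diff s .
\]
Move a fraction $\varepsilon$ of the mode-$a$ orders placed in a bounded set of times $T$ to mode $a'$, and leave all other orders unchanged. The derivative of the cost at $\varepsilon=0$ must be nonnegative. At time $0$, the exchange can also be made in the opposite direction. Hence
\begin{equation}\label{eq:exch}
\E\int_Te^{-qt}\Delta(t)\,R_a(\diff t)\ge0,\qquad\E\Delta(0)=0 .
\end{equation}

(ii) \emph{Concavity.} We treat periodic review here, and continuous review in Appendix \ref{app:cont}. Write $\xi_t\coloneqq D(t)-D(t-1)$, and $d_k\coloneqq b(k)-b(k-1)$ for $k>a$. If $b$ is not concave, there is $j>a$ with
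\[
d_{a+1}\ge\dots\ge d_j<d_{j+1}.
\]
Take $a'\coloneqq j+1\in\Lambda_b$ and $\eta\coloneqq d_{j+1}-d_j>0$.

For $k\ge a$, the total ordered at time $t\ge1$ with modes up to $k$ is
\[
P(t,k)=\max_{a\le i\le k}\big(b(i)-I(t-1,i+1)+\xi_t\big)^+,
\]
and we set $P(t,a-1)\coloneqq0$. The positions satisfy
\begin{equation}\label{eq:dyn}
I(t,k)=I(t-1,k+1)-\xi_t+P(t,k)=\max\{b(k),\,I(t-1,k+1)-\xi_t+P(t,k-1)\}.
\end{equation}
Also, $Y(t+k)=I(t+k-a,a)-D(t+k)+D(t+k-a)$. Thus $Y(t+k)$ is a function of $I(t,a),\dots,I(t,k)$ and $\xi_{t+1},\dots,\xi_{t+k}$, and this function does not depend on $t$.

Mode $a$ is used at time $1$ exactly on the event $A\coloneqq\{\xi_1>d_{a+1}\}$, which has positive probability. On $A$, \eqref{eq:dyn} gives $I(1,k)=b(k+1)-\min_{a\le i\le k}d_{i+1}$. In particular,
\[
I(1,k)=I(0,k)\quad(a\le k<j),\qquad I(1,j)=I(0,j)+\eta .
\]
It follows that, on $A$, we have $\E[f'(Y(1+k))\mid\mathcal F(1)]=\E f'(Y(k))$ for $a\le k<j$.

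For $k=j$, follow the position $z_i\coloneqq I(t+i,j-i)$ of the date $t+j$, for $0\le i\le j-a$. By \eqref{eq:dyn},
\[
z_i=S_i+\max\Big\{z_0,\ \max_{1\le l\le i}\big(b(j-l)-S_l\big)\Big\},\qquad S_i\coloneqq\sum_{l=1}^i\big(P(t+l,j-l-1)-\xi_{t+l}\big).
\]
The sums $S_i$ do not depend on $z_0$, so $Y(t+j)$ is nondecreasing in $z_0$. With positive probability, $D(t+l)-D(t)<\eta$ for all $l\le j$. In that case, $b(j-l)-S_l<b(j)+\eta$ for $1\le l\le j-a$. Raising $z_0$ from $b(j)$ to $b(j)+\eta$ then raises $Y(t+j)$ strictly, to a value above $b(j)$. By strict convexity,
\[
\E[f'(Y(1+j))\mid\mathcal F(1)]>\E f'(Y(j))\quad\text{on }A .
\]
Hence $\E[\Delta(1)\mid\mathcal F(1)]<\E\Delta(0)=0$ on $A$. This contradicts \eqref{eq:exch} with $T=\{1\}$.

(iii) \emph{Condition $\mathfrak C$.} Since $b$ is concave, the policy is $\pi^b$. Indeed, Definition \ref{def:bs} determines the orders recursively under periodic review. Under continuous review, a concave step curve uses at most one mode, and Skorokhod's lemma determines the orders.

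Adding a small order with mode $\ell\in\M$ at time $0$ shows that
\[
C(\ell)+\E\int_\ell^\infty e^{-qv}f'(Y^b(v))\,\diff v\ge0 .
\]
Equality holds if $\ell\in\Lambda_b$ and $x$ is below all finite levels, since the order can then also be reduced. By \eqref{eq:YM}, $Y^b(v)$ decreases to $M(0,v)$ as $x\downarrow-\infty$, and $M(0,v)$ has the law of $M^b(v)$ (Appendix \ref{app:proj}). Monotone convergence gives $\mathfrak C$.
\end{proof}

Combining Theorems \ref{thm:exist} and \ref{thm:suff} with Proposition \ref{prop:nec}, we obtain the main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{asm:nondeg} hold, and let $b^*$ be given by \eqref{eq:rec}. The following statements are equivalent.
\begin{enumerate}
\item There is a curve whose base-stock policy is optimal for every initial level.
\item The curve $b^*$ is concave.
\end{enumerate}
When they hold, the curve in (1) is $b^*$, and the minimal cost is $\underline J_{b^*}(x)$.
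\end{theorem}

\begin{corollary}\label{cor:cases}
Let Assumption \ref{asm:nondeg} hold, and read ``optimal'' as ``optimal for every initial level''.
\begin{enumerate}
\item Under periodic review with $\M=\{\ell,\ell+1\}$, a base-stock policy is optimal for all prices.
\item Under periodic review, the modes used by an optimal base-stock policy are consecutive. Under continuous review, such a policy uses at most one mode.
\item Under periodic review with $\M=\{0,\dots,n\}$, $n\ge2$ and $f'(-\infty)<0$, there is a nonempty open set of prices for which a base-stock policy using all $n+1$ modes is optimal. There is also a nonempty open set of prices for which no base-stock policy is optimal.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow by listing the concave step curves. For (3), consider the map
\[
(b_0,\dots,b_n)\mapsto(C_b(0),\dots,C_b(n))
\]
on the open set of strictly increasing vectors in $\R^{n+1}$ whose image has positive entries. Since $f'(-\infty)<0$, this set contains a downward translate of every strictly increasing vector. The map is continuous, and it is injective by Theorem \ref{thm:exist}. By invariance of domain, it is open. Apply Theorem \ref{thm:main} to the images of the strictly concave vectors and of the vectors that are not concave.
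\end{proof}

\begin{remark}\label{rem:strict}
In the uniqueness part of Theorem \ref{thm:exist} and in Proposition \ref{prop:nec}, it is enough that $f$ be continuously differentiable, and strictly convex on some $(y_0,\infty)$, provided that the finite levels of the curves involved exceed $y_0$. Indeed, each strict comparison in the proofs holds on an event of positive probability on which the larger argument of $f'$ exceeds $y_0$. With $y_0=0$, this covers linear holding and backlog costs when the demand in a period has a positive density on $(0,\infty)$.
\end{remark}

\section{Explicit solutions}

\subsection{Three modes and exponential demand.}
Let review be periodic, with $\M=\{0,1,2\}$ and demands that are exponential with mean $1$. Let $f(y)=\E[h(y-\xi)^++p(\xi-y)^+]$, where $h,p>0$ and $\xi$ is a further independent demand. With $\beta\coloneqq e^{-q}$, put
\[
\kappa_0\coloneqq C(0)-C(1),\qquad\kappa_1\coloneqq\frac{C(1)-C(2)}{\beta},\qquad\kappa_2\coloneqq\frac{(1-\beta)C(2)}{\beta^2},
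\]
and assume that $p>\kappa_0>\kappa_1>\kappa_2$.

For levels $0<b_0<b_1<b_2$, we have $M^b(k)=M^b(2)$ when $k\ge2$. Thus $\mathfrak C$ reads
\[
(h+p)\,\p\big(\xi+D(i)>b_i\text{ for all }i\le k\big)=h+\kappa_k,\qquad k=0,1,2 .
\]
The event says that a unit-rate Poisson process has at most $i$ points in $[0,b_i]$ for each $i\le k$. Write $d_k\coloneqq b_k-b_{k-1}$ and $\rho_k\coloneqq(h+\kappa_k)/(h+\kappa_{k-1})$. Counting points gives
\[
e^{-b_0}=\frac{h+\kappa_0}{h+p},\qquad e^{-d_1}(1+d_1)=\rho_1,\qquad e^{-d_2}\Big(1+d_2+\frac{d_2^2}{2(1+d_1)}\Big)=\rho_2 .
\]
Each left-hand side decreases strictly from $1$ to $0$ in the new unknown, so there is a unique positive solution. It is concave exactly when $d_2\le d_1$, that is, when
\begin{equation}\label{eq:three}
\rho_2\ge\rho_1\Big(1+\frac{d_1^2}{2(1+d_1)^2}\Big).
\end{equation}
By Theorem \ref{thm:suff}, Proposition \ref{prop:nec} and Remark \ref{rem:strict}, a base-stock policy whose finite levels are positive is optimal for all $x$ if and only if \eqref{eq:three} holds and it has these levels. The condition holds whenever $\rho_2\ge\frac32\rho_1$, and it fails whenever $\rho_2\le\rho_1$. For instance, $h=1$, $p=19$ and $(\kappa_0,\kappa_1,\kappa_2)=(9,1,0.1)$ give an optimal policy with levels approximately $(0.69,3.69,5.42)$.

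\subsection{A continuum of modes and the square-root rule.}
Let review be continuous, and let $D(t)=\mu t+\sigma W(t)$, where $W$ is a standard Brownian motion, $\mu\ge0$ and $\sigma>0$. Shortages are forbidden: we take $x>0$ and $f=0$, and call a policy \emph{feasible} if $Y(t)\ge0$ for all $t$. For constants $c,\gamma>0$ and $N>1$, let
\begin{equation}\label{eq:power}
C(\ell)=c+\int_\ell^\infty e^{-qs}\kappa(s)\,\diff s,\qquad\kappa(s)\coloneqq\gamma s^{-N/2}.
\end{equation}
For $N>2$, the premium $C(\ell)-c$ tends to a multiple of $\ell^{1-N/2}$ as $q\downarrow0$. A holding charge at rate $h$ on all stock on hand or in transit is also covered, since it only adds $h/q$ to $c$ and a constant to the cost.

Let $H_\nu(y)\coloneqq e^{-y^2/4}\mathsf D_\nu(y)$, where $\mathsf D_\nu$ is the parabolic cylinder function. For an integer $\nu\ge0$, this is $e^{-y^2/2}$ times the Hermite polynomial $He_\nu$. We use the following facts \cite[Chapter 12]{DLMF}:
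\begin{equation}\label{eq:hermite}
H_\nu'=-H_{\nu+1},\qquad H_\nu''+yH_\nu'+(\nu+1)H_\nu=0,\qquad H_\nu(y)\sim y^\nu e^{-y^2/2}\quad(y\to\infty),
\end{equation}
and $H_\nu$ has a positive zero when $\nu>1$. Let $z>0$ be the largest zero of $H_N$, and put
\[
G(y)\coloneqq\frac{H_{N-1}(y)}{H_{N-1}(z)},\qquad\theta\coloneqq\frac{\mu+\sqrt{\mu^2+2q\sigma^2}}{\sigma^2}.
\]
By \eqref{eq:hermite}, $G$ decreases from $1$ to $0$ on $[z,\infty)$, and $G'(z)=0$.

\begin{theorem}\label{thm:sqrt}
The equation
\begin{equation}\label{eq:L}
C(L)=\frac{e^{-qL}\kappa(L)}{q}\int_0^\infty\theta e^{-\theta y}\,G\Big(z+\frac{y}{\sigma\sqrt L}\Big)\diff y
\end{equation}
has a root $L>0$. For any such root, the base-stock policy $\pi^b$ with
\[
b(\ell)=\mu(\ell\wedge L)+z\sigma\sqrt{\ell\wedge L}
\]
is optimal among all feasible policies.
\end{theorem}

The safety factor $z$ depends only on the exponent $N$. It equals $1$, $\sqrt3$ and $(3+\sqrt6)^{1/2}$ for $N=2,3,4$. In the undiscounted limit, the case $N=4$ is a freight rate proportional to speed.

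For the proof, define
\[
U(y)\coloneqq\int_y^\infty G(r\vee z)\,\diff r,\qquad\Psi(\ell,y)\coloneqq\sigma\sqrt\ell\,\kappa(\ell)\,U\Big(\frac{y-\mu\ell}{\sigma\sqrt\ell}\Big).
\]
The function $\Psi(\ell,\cdot)$ is positive, decreasing, convex and Lipschitz. For a policy, let
\[
A(v)\coloneqq\int_{(v-L,v]\cap[0,\infty)}\kappa(v-t)\,Q(\diff t,v),\qquad\text{with }\kappa(0)\coloneqq\infty.
\]
The next lemma is proved in Appendix \ref{app:sqrt}.

\begin{lemma}\label{lem:sqrt}\leavevmode
\begin{enumerate}
\item For every feasible policy, $\E A(v)\ge\Psi(v,x)$ if $0<v<L$, and $\E A(v)\ge\E\Psi(L,I(v-L,L))$ if $v\ge L$. Equality holds for $\pi^b$.
\item For $s\ge0$, we have $\kappa(L+s)\le\kappa(L)\,\E\,G\big(z+\sup_{r\le s}(-D(r))/(\sigma\sqrt L)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
The integral in \eqref{eq:L} is at least $G(z+1)(1-e^{-\theta\sigma\sqrt L})$. As $L\downarrow0$, the right-hand side is therefore at least a positive multiple of $L^{(1-N)/2}$, whereas $C(L)=o(L^{(1-N)/2})$. As $L\uparrow\infty$, the right-hand side tends to $0$, whereas $C(L)>c$. A root exists by continuity. The curve $b$ is concave, and $\pi^b$ is feasible because $b(0)=0$.

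For any policy, \eqref{eq:power} and Tonelli's theorem give
\[
J^\pi(x)=\E\int e^{-qt}C((u-t)\vee L)\,R(\diff t,\diff u)+\int_0^\infty e^{-qv}\,\E A(v)\,\diff v .
\]
Let $\tilde\pi$ place the same orders as $\pi$, with each lead time $\ell$ replaced by $(\ell-L)^+$. Its net inventory at time $t$ is $I(t,L)$. Let $\tilde J$ be the cost \eqref{eq:cost} with the data
\[
\tilde f\coloneqq e^{-qL}\Psi(L,\cdot),\qquad\tilde C\coloneqq C(L+\cdot).
\]
By Lemma \ref{lem:sqrt}(1), every feasible policy satisfies
\begin{equation}\label{eq:reduce}
J^\pi(x)\ge\int_0^Le^{-qv}\Psi(v,x)\,\diff v+\tilde J^{\tilde\pi}(x),
\end{equation}
with equality for $\pi^b$. The integral is finite because $x>0$. If $J^\pi(x)<\infty$, then $\tilde\pi$ is admissible, because $\tilde C\ge c$. For $\pi=\pi^b$, the policy $\tilde\pi$ is the base-stock policy with the constant curve $\tilde b\equiv b(L)$.

By Theorem \ref{thm:suff}, it remains to check $\mathfrak C$ for $(\tilde f,\tilde C,\tilde b)$. For these data,
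\[
\kappa_{\tilde b}(s)=e^{-qL}\kappa(L)\,\E\,G\Big(z+\frac{\sup_{r\le s}(-D(r))}{\sigma\sqrt L}\Big).
\]
The supremum of $-D$ up to an independent exponential time of rate $q$ is exponential with rate $\theta$. Hence \eqref{eq:L} says that $\tilde C(0)=C_{\tilde b}(0)$. For $\ell>0$, Lemma \ref{lem:sqrt}(2) gives
\[
\tilde C(\ell)-C_{\tilde b}(\ell)=\int_0^\ell e^{-qs}\big[\kappa_{\tilde b}(s)-e^{-qL}\kappa(L+s)\big]\diff s\ge0 .
\]
Thus $\mathfrak C$ holds, and $\pi^b$ is optimal by \eqref{eq:reduce}.
\end{proof}

\appendix
\section{Proofs}

\subsection{Completion of the proof of Lemma \ref{lem:impl}}\label{app:impl}
Under continuous review, $s\mapsto b(u-s)$ is left-continuous. We may therefore replace $D(s)$ by $D(s)\vee D(s-)$ in the definition of $Q^b$. Then $Q^b(t,u)$ is the maximum over $[0,t]$ of an upper semicontinuous function of $(s,u)$, so it is upper semicontinuous in $(t,u)$. Being monotone, it is right-continuous. Together with the rectangle inequality, this shows that $Q^b$ is the distribution function of a measure $R^b$ on $\T^2$. Under periodic review, the rectangle inequality alone suffices. Adaptedness and the inequality $I(t,\ell)\ge b(\ell)$ are immediate from \eqref{eq:Qb}. Admissibility follows from $Q^b(v,v)\le K(1+v+\sup_{s\le v}|D(s)|)$.

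Fix $u$, and put $\phi(s)\coloneqq D(s)+b(u-s)-x$. Then $Q^b(\cdot,u)$ is the running supremum of $\phi^+$. It equals $\phi$ at each atom of $Q^b(\diff t,u)$. It also equals $\phi$ at each point of increase at which $\phi$ is continuous. Since $\phi$ has only countably many discontinuities, $Q^b(\diff t,u)$ is carried by \eqref{eq:contact}.

Consequently, for $R^b$-almost every $(t,u)$, we have $Q^b(t,u')=D(t)+b(u'-t)-x$ for all rational $u'\in\T$ with $u'\ge u$. By right-continuity, this also holds at $u'=u$. In particular, $b(u-t)>-\infty$, so that $u\ge t$, and $I(t,u-t)=b(u-t)$.

Finally, suppose that $b$ is constant on $[L,\infty)$. Then $Q^b(t,\cdot)$ is constant on $[t+L,\infty)$, and so $R^b([0,t]\times(t+L,\infty))=0$. Taking the union over rational $t$ shows that no lead time above $L$ is used. Hence $R^b$ uses only lead times in $\Lambda_b$. \qed

\subsection{Proof of Lemma \ref{lem:proj}}\label{app:proj}
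For fixed $t\le v$, we have
\[
M(t,v)=\sup_{0\le r\le v-t}\{b(r)-(D(v)-D(v-r))\}.
\]
This is a function of $v-t$ and of the increments of $D$ after $t$. By the duality lemma \cite[Lemma 3.4]{Kyp}, the process $r\mapsto D(v)-D(v-r)$ has the law of $D$, except that under continuous review it is the left-continuous version. This does not change the supremum, because almost surely there is no jump at the endpoints or at the countably many discontinuities of $b$. Thus $M(t,v)$ has the law of $M^b(v-t)$.

Fix $v$. For $y>0$, let $\tau_y\coloneqq\inf\{t:Q(t,v)\ge y\}$, which is a stopping time. The measure $Q(\diff t,v)$ is the image of Lebesgue measure on $(0,Q(v,v)]$ under $y\mapsto\tau_y$. Put $\bar\varphi(\ell)\coloneqq\E\varphi(M^b(\ell))$. The strong Markov property at $\tau_y$ gives
\begin{align*}
\E\int_{[0,v]}\varphi(M(t,v))\,Q(\diff t,v)&=\int_{(0,\infty)}\E\big[\varphi(M(\tau_y,v));\tau_y\le v\big]\diff y\\
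&=\int_{(0,\infty)}\E\big[\bar\varphi(v-\tau_y);\tau_y\le v\big]\diff y=\E\int_{[0,v]}\bar\varphi(v-t)\,Q(\diff t,v),
\end{align*}
where $\diff y$ is Lebesgue measure. Multiply by $e^{-qv}$ and integrate over $v$. An order $(t,u)$ contributes to the dates $v\ge u$, so Tonelli's theorem gives the claim. \qed

\subsection{Concavity in Proposition \ref{prop:nec} under continuous review}\label{app:cont}
Suppose that $b$ is not concave. Then $\Lambda_b$ has at least two points. Let $a<a'$ be the two smallest, and put $w\coloneqq a'-a$. Write
\[
Z(t)\coloneqq I(t,a)=x-D(t)+R_a([0,t])+S(t),
\]
where $S(t)$ is the amount ordered with slower modes and due by $t+a$. The process $S$ is nondecreasing and right-continuous, and it vanishes on $[0,w)$. It jumps by at least $b(a')-b(a)>0$ at time $w$, because of the order placed at time $0$.

We have $Z\ge b(a)$, and $R_a$ is carried by $\{Z=b(a)\}$. By Skorokhod's lemma, whenever $Z(t)=b(a)$,
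\[
Z(t+s)=b(a)+\sup_{0\le r\le s}\{D(t+r)-D(t+s)+S(t+s)-S(t+r)\}.
\]
Let $Z_t(s)$ be the same expression with $S$ omitted. Then $Z(s)=Z_0(s)$ for $s<w$.

Now let $t\in(0,w)$ and $Z(t)=b(a)$. Then $Z(t+s)\ge Z_t(s)$ for all $s$. Almost surely, $D$ does not jump at $w$. At $s=w-t$, the supremum defining $Z_t(s)$ may therefore be taken over $r<s$, and the jump of $S$ makes the inequality strict. By right-continuity, it is strict on a subinterval of $[0,w)$.

For every $v\ge0$, we have $Y(v+a)=Z(v)-D(v+a)+D(v)$. Hence $\E[f'(Y(v+a))\mid\mathcal F(v)]=g(Z(v))$, where $g(y)\coloneqq\E f'(y-D(a))$ is strictly increasing on $[b(a),\infty)$. Put
\[
\Delta_0(t)\coloneqq C(a')-C(a)-e^{-qa}\int_0^we^{-qs}g(Z_t(s))\,\diff s .
\]
The law of $\Delta_0(t)$ does not depend on $t$, and $\E\Delta_0(0)=\E\Delta(0)=0$. Moreover, $R_a((0,w))=\sup_{s<w}D(s)$ is positive with positive probability, by Assumption \ref{asm:nondeg}(3). Using Fubini's theorem, conditioning as above, and then comparing $Z$ with $Z_t$, we find
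\[
\E\int_{(0,w)}e^{-qt}\Delta(t)\,R_a(\diff t)<\E\int_{(0,w)}e^{-qt}\Delta_0(t)\,R_a(\diff t).
\]
The variable $\Delta_0(t)$ depends only on the increments of $D$ after $t$. The time change used in Appendix \ref{app:proj} therefore shows that the right-hand side is zero. This contradicts \eqref{eq:exch} with $T=(0,w)$. \qed

\subsection{Proof of Lemma \ref{lem:sqrt}}\label{app:sqrt}
Put $\bar b(\ell)\coloneqq\mu\ell+z\sigma\sqrt\ell$ and $\mathcal G\coloneqq-\partial_\ell-\mu\partial_y+\frac{\sigma^2}2\partial_y^2$.

On $[z,\infty)$, we have $U=H_{N-2}/H_{N-1}(z)$, and so $U''+yU'+(N-1)U=0$ by \eqref{eq:hermite}. Since $G'(z)=0$, the function $U$ is twice continuously differentiable, and $(N-1)U(z)=z$. For $y<z$, it follows that $U''+yU'+(N-1)U=N(z-y)>0$. With $\zeta\coloneqq(y-\mu\ell)/(\sigma\sqrt\ell)$, differentiation gives
\begin{equation}\label{eq:HJB}
\mathcal G\Psi=\frac{\sigma\kappa(\ell)}{2\sqrt\ell}\big[U''(\zeta)+\zeta U'(\zeta)+(N-1)U(\zeta)\big]\ge0,\qquad-\kappa(\ell)\le\partial_y\Psi\le0 .
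\end{equation}
Moreover, $\mathcal G\Psi=0$ for $y\ge\bar b(\ell)$, and $\partial_y\Psi=-\kappa(\ell)$ for $y\le\bar b(\ell)$.

(1) Fix $v>0$, and let $y(t)\coloneqq x-D(t)+Q(t,v)$. Set $(\ell,\hat y)\coloneqq(v,x)$ if $v<L$, and $(\ell,\hat y)\coloneqq(L,y(v-L))$ otherwise. For the inequality, we may assume that $\E A(v)<\infty$.

Let $\eta>0$ and $0<\varepsilon<\ell$. Apply It\^o's formula to $\Psi(v-t,y(t)+\eta)$ up to time $v-\varepsilon$, starting just before time $0$ if $v<L$ and at time $v-L$ otherwise. The stochastic integral has a bounded integrand. By \eqref{eq:HJB},
\begin{equation}\label{eq:ito}
\E\Psi(\ell,\hat y+\eta)\le\E A(v)+\E\Psi(\varepsilon,y(v-\varepsilon)+\eta).
\end{equation}
The second part of \eqref{eq:HJB} also gives
\[
\Psi(\varepsilon,y(v-\varepsilon)+\eta)\le\Psi(\varepsilon,\mu\varepsilon+\eta)+\kappa(\varepsilon)\big(y(v-\varepsilon)-\mu\varepsilon\big)^- .
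\]
The first term on the right tends to $0$ as $\varepsilon\downarrow0$, by the Gaussian decay of $U$. For the second, feasibility gives $y(v)\ge0$, and hence
\[
\E[Q(v,v)-Q(v-\varepsilon,v)\mid\mathcal F(v-\varepsilon)]\ge\big(y(v-\varepsilon)-\mu\varepsilon\big)^- .
\]
The expectation of the second term is therefore at most $\E\int_{(v-\varepsilon,v]}\kappa(v-t)\,Q(\diff t,v)$. This tends to $0$, because $\E A(v)<\infty$ and $\kappa(0)=\infty$ rule out an atom at $t=v$. Letting $\varepsilon\downarrow0$ and then $\eta\downarrow0$ in \eqref{eq:ito} proves the inequality.

Under $\pi^b$, we have $y(t)\ge\bar b(v-t)$ for $t\in[(v-L)^+,v]$. On this interval, $Q^b(\cdot,v)$ increases only when equality holds, and it is continuous except possibly at time $0$. It\^o's formula with $\eta=0$ is then an equality. Since $\Psi\ge0$, letting $\varepsilon\downarrow0$ gives $\E A(v)\le\E\Psi(\ell,\hat y)$.

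(2) Let $F(\ell,y)\coloneqq\kappa(\ell)G(\zeta)$. By \eqref{eq:hermite}, $\mathcal GF=0$, and $\partial_yF=0$ on $y=\bar b(\ell)$. For $0\le t\le s$, put
\[
y(t)\coloneqq\sup_{r\le t}\{\bar b(L+s-r)+D(r)\}-D(t).
\]
This process starts at $\bar b(L+s)$ and is reflected at $\bar b(L+s-t)$. By It\^o's formula, $F(L+s-t,y(t))$ is a bounded martingale, so that $\kappa(L+s)=\E F(L,y(s))$. Now $F(L,\cdot)$ is decreasing on $[\bar b(L),\infty)$, and
\[
y(s)\ge\bar b(L)+\sup_{r\le s}\{D(r)-D(s)\}.
\]
By time reversal, the last supremum has the law of $\sup_{r\le s}(-D(r))$. This proves (2). \qed

\end{document}
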